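\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\head}[1]{\par\vspace{\baselineskip}\noindent\textsc{#1}}
\newcommand{\resume}{\par\vspace{\baselineskip}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UM}{\mathcal{U}_{\mathrm{M}}}
\newcommand{\done}{~$\blacksquare$}

\title{\textsc{Quadratic patience eliminates envy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that sufficiently patient agents can share an infinite sequence of time slots without envy \citep{BM}. The known proof simulates a bounded envy-free cake-cutting protocol, and it needs a level of patience that is at least exponential in the number of agents~$n$. Ours rounds a fractional allocation one slot at a time and pays off the resulting envy with shares of later slots. It is constructive and self-contained, and it applies whenever each agent weakly prefers earlier slots and always values the future at least $3(n-1)^2$ times as much as the present. We also give a condensed proof of the companion theorem on proportionality.
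\end{abstract}

\section{Introduction}

\subsection{Overview}

Must we know how to cut a cake without envy before we can take turns without envy? Suppose that $n$ agents share a house, and that each of the days $1,2,\dots$ must go to exactly one of them. If days could be split, there would be nothing to prove, since everybody could receive $\frac1n$ of every day. In this article, we show that patient agents can get from that trivial solution to an exactly envy-free calendar by rounding one day at a time.

The model is due to \cite{MK}. Each agent evaluates sets of time slots with a probability measure. The measure belongs to $\U_k$ if the slots after any given slot are together worth at least $k$ times that slot, and it belongs to $\UM$ if earlier slots are worth at least as much as later ones. \cite{BM} prove two theorems about this model. First, a proportional allocation exists when all measures lie in $\U_{2n-3}$. Second, an envy-free allocation exists when all measures lie in $\U_{2\cdot 3^{c-1}-1}\cap\UM$, where $c$ bounds the number of cuts made by an envy-free cake protocol for $n$ agents. The second theorem is the hard one. Its proof simulates the protocol cut by cut, and it becomes unconditional only when combined with a bounded protocol, whose existence is a major theorem in itself.

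We prove the following.
\begin{itemize}
\item Measures in $\U_{2n-3}$ admit a proportional allocation (Theorem~1). Here the construction is that of Brandl and Mackenzie, and we only shorten the argument.
\item Measures in $\U_{3(n-1)^2}\cap\UM$ admit an envy-free allocation (Theorem~2). This is our main result. Its proof is new, and it implies their second theorem for every $n$ and every $c$ (Corollary~1).
\end{itemize}
For three agents, the required patience falls from $161$ to $12$. In general it falls from at least exponential to quadratic, while no level below $n-1$ can suffice.

The idea is as follows. Suppose that $n$ baskets hold fractional claims on slot $t$. Give the slot to the basket with the largest claim, and turn what each basket is owed, or owes, into a claim on slot $t+1$. This changes agent $i$'s value for each basket by a bounded multiple of $u_i(t)-u_i(t+1)$. These differences telescope, so all the envy that he will suffer from slot $t$ onward is a bounded multiple of $u_i(t)$. Patience says that the future is worth a large multiple of $u_i(t)$. The future is still divisible, so it can serve as money, and a standard shortest-path argument uses that money to remove the envy. We call the procedure \textsc{Round and Repair}.

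\subsection{Related literature}

Four lines of work bear on our argument: (i)~taking turns, (ii)~cake cutting, (iii)~subsidies, and (iv)~online rounding. We use ideas from each, but our proofs rely on no cited result.

\head{Taking turns.} \cite{MK} obtain envy-free allocations for two agents, proportional allocations for three, and approximately envy-free allocations for any number. The closest work is \cite{BM}, whose proof is the only one we have found of exact no-envy for general $n$ and heterogeneous preferences. They build a knife, the \textsc{Tripartition Algorithm}, that cuts a set of slots exactly but leaves each part with about a third of the original divisibility. The idea of reserving slots for later use also appears there.

\head{Cake cutting.} The general threshold in \cite{BM} comes from the protocol of \cite{Psomas}. \cite{Aziz} has since found a protocol with polynomially many queries, but simulating any protocol with this knife takes exponential patience. Both protocols contain a repair step, in which small envy is removed with pieces of unallocated cake that the agents value in nearly the same proportions. Our repairs serve the same purpose. They are simpler because fractional shares of future slots are exactly proportional for everybody, and because we may repair infinitely often.

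\head{Subsidies.} It is well known that envy can be removed by reassigning bundles and adding money, with payments given by path lengths in a graph (\citealp{Maskin}; \citealp{Aragones}; \citealp{Klijn}; \citealp{HS}; \citealp{Brustle}). Lemma~2 is a version of this fact that treats one agent at a time, much like one phase of the Hungarian method \citep{Kuhn}.

\head{Online rounding.} Serving the largest accumulated claim is the greedy rule for the chairman assignment problem (\citealp{Tijdeman}; \citealp{Coppersmith}), and passing the remainder forward is known as error diffusion \citep{FS}. Lemma~3 adapts the usual averaging argument for this rule, familiar from cup games \citep{DS}. What we add is a way to finance the repair of all rounding errors out of the slots that have yet to be rounded.

\section{Model}

Section~2.1 contains what is needed to read the theorems, and Section~2.2 contains the fractional objects used in the main proof.

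\subsection{Concepts for stating our results}

\noindent\textsc{Definition 1:} An \emph{economy} consists of agents $N\equiv\{1,\dots,n\}$, time slots $T\equiv\{1,2,\dots\}$, and a countably additive probability measure $u_i$ on the subsets of $T$ for each $i\in N$. We write $u_i(t)$ for $u_i(\{t\})$ and $u_i({>}t)$ for $u_i(\{t+1,t+2,\dots\})$.

\head{Definition 2:} An \emph{allocation} is a list $(\pi_i)_{i\in N}$ of disjoint sets whose union is $T$. It is
\begin{itemize}
\item \emph{proportional} if $u_i(\pi_i)\ge\frac1n$ for all $i$, and
\item \emph{envy-free} if $u_i(\pi_i)\ge u_i(\pi_j)$ for all $i$ and $j$.
\end{itemize}

\head{Definition 3:} For $k\ge0$, the measure $u_i$ is
\begin{itemize}
\item \emph{$k$-Kakeya}, written $u_i\in\U_k$, if $u_i({>}t)\ge k\,u_i(t)$ for all $t$, and
\item \emph{monotonic}, written $u_i\in\UM$, if $u_i(t)\ge u_i(t+1)$ for all $t$.
\end{itemize}

\resume The classes $\U_k$ shrink as $k$ grows. If $k>0$, then a measure in $\U_k$ has no last slot of positive value, so a measure in $\U_k\cap\UM$ gives every slot positive value. Geometric discounting with factor $\delta$ is $k$-Kakeya exactly when $\delta\ge\frac{k}{k+1}$. The case $n=1$ is trivial, and we assume $n\ge2$ from now on.

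\subsection{Additional concepts for proving our results}

During the construction, we allow fractional and even negative amounts of a slot.

\head{Definition 4:} A \emph{portion} is a bounded function $x:T\to\mathbb{R}$, and its value to agent $i$ is $u_i(x)\equiv\sum_t x(t)u_i(t)$. An \emph{arrangement} consists of $n$ portions $x_1,\dots,x_n$, called \emph{baskets}, and a bijection $\sigma:N\to N$ under which agent $i$ holds basket $\sigma(i)$. The \emph{envy} of $i$ is $\max_j u_i(x_j)-u_i(x_{\sigma(i)})$.

\head{Definition 5:} A \emph{balanced split} is a vector $y\in[0,\frac2n]^n$ whose coordinates sum to one. To \emph{distribute} a portion $f$ by $y$ is to add $y_jf$ to basket $j$ for each $j$.

\resume Let $\Delta_i(t)\equiv u_i(t)-u_i(t+1)$. The next lemma is the only place where the main proof needs a high level of patience. It sets aside, for each slot $t$, a \emph{fund} of later slots whose value is proportional to $\Delta_i(t)$.

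\head{Lemma 1:} If $k>0$ and $u_i\in\U_k\cap\UM$, then there are nonnegative portions $f_{i1},f_{i2},\dots$ such that for all $s,t\in T$,
\[
\text{(i) } f_{it}(s)=0 \text{ if } s\le t,\qquad
\text{(ii) } u_i(f_{it})=\tfrac kn\,\Delta_i(t),\qquad
\text{(iii) } \textstyle\sum_{t'} f_{it'}(s)\le\frac1n .
\]

\resume Appendix~1 gives the construction. For example, under geometric discounting with factor $\frac{k}{k+1}$, the fund $f_{it}$ is just $\frac1n$ of slot $t+1$.

\section{Results}

We treat proportionality in Section~3.1 and no-envy in Section~3.2. The proof of Theorem~2 does not use Theorem~1.

\subsection{Proportionality}

\noindent\textsc{Theorem 1 \citep{BM}:} If $u_i\in\U_{2n-3}$ for all $i\in N$, then a proportional allocation exists.

\resume Appendix~2 gives a complete proof. It runs their \textsc{Iterative Cycle Apportionment} with the single acceptance rule that they suggest in a footnote, and it replaces their theory of dense and divisible schedules with one inequality.

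\subsection{No envy}

Our procedure alternates two operations. The first removes one agent's envy without increasing anybody else's.

\head{Lemma 2:} Consider an arrangement, an agent $i$, and a portion $f$ that has positive value to every agent. Suppose that $u_i(f)$ is at least $n-1$ times the envy of $i$. Then we can distribute $f$ by a balanced split and reassign the baskets so that $i$ has no envy and no agent has more envy than before.

\resume The second turns a sequence of splits into a sequence of winners while keeping all debts small.

\head{Lemma 3:} Let $y^1,y^2,\dots$ be balanced splits and let $r^0\equiv0$. Obtain $r^t$ from $r^{t-1}+y^t$ by subtracting one from a largest coordinate. Then $-\frac{n-1}{n}\le r^t_j\le\frac{2(n-1)}{n}$ for all $t$ and $j$.

\resume Both lemmas are proved in Appendix~3. We can now state the procedure.

\head{Definition 6:} \emph{Round and Repair.} Take the funds of Lemma~1 with $k=3(n-1)^2$, and let $f_0\equiv1-\sum_{i,t}f_{it}$, which is nonnegative by (iii). Start with $x_j=\frac1n f_0$ for every $j$ and any assignment of the baskets. At stage $t=1,2,\dots$, do the following.
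\begin{itemize}
\item \emph{Round.} Let $j^*$ maximize $x_j(t)$. Define the \emph{remainders} $r^t_{j^*}\equiv x_{j^*}(t)-1$ and $r^t_j\equiv x_j(t)$ for $j\ne j^*$. In each basket $j$, subtract $r^t_j$ from $x_j(t)$ and add it to $x_j(t+1)$. Basket $j^*$ now has all of slot $t$, the other baskets have none of it, and we say that $j^*$ \emph{wins} $t$.
\item \emph{Repair.} For $i=1,\dots,n$ in turn, if $f_{it}\ne0$, apply Lemma~2 to agent $i$ and the portion $f_{it}$.
\end{itemize}
Let $B_j$ be the set of slots that basket $j$ wins. Choose an assignment $\sigma$ that is in force at the end of infinitely many stages, and give $B_{\sigma(i)}$ to agent $i$.

\head{Theorem 2:} If $u_i\in\U_{3(n-1)^2}\cap\UM$ for all $i\in N$, then an envy-free allocation exists. In particular, \textsc{Round and Repair} is well defined and produces one.

\resume The proof completes Appendix~3. Theorem~2 contains Corollaries~3 and~4 of \cite{BM}, whose thresholds are $161$ for $n=3$ and $2\cdot3^{2\cdot32^n n^7(n!)^2-1}-1$ in general. Their Corollary~2, for $n=2$ and threshold $1$, follows from Theorem~1, because proportionality and no-envy coincide for two agents. We also recover the conditional statement from which they derive these corollaries.

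\head{Corollary 1 (Theorem 2 of \citealp{BM}):} Let $c\ge1$ be an integer, and suppose that some envy-free cellular cake protocol for $n$ agents has cost at most $c$. If $u_i\in\U_{2\cdot3^{c-1}-1}\cap\UM$ for all $i\in N$, then an envy-free allocation exists.

\resume Appendix~4 defines the terms and compares the thresholds. No protocol is run: we only check that $c\ge n$ whenever $n\ge3$.

\section{Discussion}

Exact no-envy in this model does not depend on bounded cake cutting. Simulating a protocol requires every cut to be exact and permanent, and each cut uses up a constant fraction of the available patience. \textsc{Round and Repair} makes no exact cuts. It makes a small error at every slot, and all these errors are paid for from one telescoping budget. The threshold $3(n-1)^2$ is a product of three factors: $n$ agents need funds, a repair costs $n-1$ times the envy that it removes, and the remainders differ by at most $\frac{3(n-1)}{n}$.

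Two limitations should be noted. First, although slot $t$ joins its basket for good at stage $t$, the owners of the baskets are settled only in the limit. Second, we keep the monotonicity hypothesis, which is what makes the errors telescope. \cite{BM} report, and briefly outline, a more complicated argument that removes this hypothesis from their theorem. We make no claim about that extension.

Patience below $n-1$ cannot suffice, since the first slot may then be worth more than $\frac1n$ to everybody. The least sufficient level for monotonic agents therefore lies between $n-1$ and $3(n-1)^2$. Is it linear in $n$, as it is for proportionality?

\appendix
\setcounter{secnumdepth}{0}

\section{Appendix 1}

Here we construct the funds.

\head{Lemma 1 (Restated):} If $k>0$ and $u_i\in\U_k\cap\UM$, then there are nonnegative portions $f_{i1},f_{i2},\dots$ such that for all $s,t\in T$, (i)~$f_{it}(s)=0$ if $s\le t$, (ii)~$u_i(f_{it})=\frac kn\Delta_i(t)$, and (iii)~$\sum_{t'}f_{it'}(s)\le\frac1n$.

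\head{Proof:} Spread the value $u_i(s)$ evenly over the real interval $(s-1,s]$, and let $F(z)$ be the value of $(z,\infty)$. Then $F$ is continuous and decreases strictly to zero. Since $F(t)=u_i({>}t)\ge k\,u_i(t)>0$, there is a unique $z_t\ge t$ with $F(z_t)=k\,u_i(t)$, and monotonicity gives $z_t\le z_{t+1}$. The intervals $I_t\equiv(z_t,z_{t+1}]$ are therefore disjoint, and $I_t$ lies to the right of $t$ and has value $k\Delta_i(t)$. Let $f_{it}(s)$ be $\frac1n$ times the length of $I_t\cap(s-1,s]$.\done

\section{Appendix 2}

Here we establish proportionality, following the construction of \cite{BM}. The picking argument in Step~1 is standard \citep{BL}.

\head{Theorem 1 (Restated):} If $u_i\in\U_{2n-3}$ for all $i\in N$, then a proportional allocation exists.

\head{Proof:} Write $k\equiv2n-3\ge1$.

\head{Step 1:} Reduce to monotonic measures.

List the infinitely many positive values of $u_i$, with multiplicity, as $a_i(1)\ge a_i(2)\ge\cdots$. Given $r$, let $t$ be the last slot with $u_i(t)\ge a_i(r)$. Every later slot of positive value is listed after position $r$, so $a_i({>}r)\ge u_i({>}t)\ge k\,u_i(t)\ge k\,a_i(r)$. Thus $a_i\in\U_k\cap\UM$. Given a proportional allocation for $(a_i)_{i\in N}$, let the owner $i$ of $r$ pick a favorite remaining slot under $u_i$, for $r=1,2,\dots$ in turn. Only $r-1$ slots are gone, so this pick is worth at least $a_i(r)$. Giving the unpicked slots to anybody yields a proportional allocation for $(u_i)_{i\in N}$. We may therefore assume that each $u_i$ is monotonic.

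\head{Step 2:} Fill one basket at a time.

For $s=1,\dots,n-1$, let $C_s$ be the set of slots congruent to $s$ modulo $n-1$. Monotonicity gives $u_i(C_1)\ge\dots\ge u_i(C_{n-1})$. It also gives, for all $s$ and $t$,
\begin{equation}\label{cycle}
u_i(\{t'\in C_s: t'>t\})\ \ge\ \sum_{m\ge1}u_i\bigl(t+m(n-1)\bigr)\ \ge\ \frac{u_i({>}t)-(n-2)u_i(t)}{n-1}\ \ge\ u_i(t).
\end{equation}
At stage $s=1,\dots,n-1$, let $A\supseteq C_s$ be the set of unassigned slots in $C_1\cup\dots\cup C_s$. Scan $A$ in order, adding each slot to an initially empty basket unless some remaining agent would then value the basket above $\frac1n$. Every remaining agent values the resulting set $B$ at most $\frac1n$. We show that one of them values it at exactly $\frac1n$; he takes $B$ and leaves.

Each remaining agent $i$ values the slots unassigned at the start of the stage at least $\frac{n-s+1}{n}$. These slots consist of $A$ and $n-s-1$ further classes, each worth at most $u_i(A)$. Hence $u_i(A)>\frac1n$, and some slot is rejected. If $t$ were the last rejected slot, rejected on account of $i$, then $B$ would contain all later slots of $C_s$, and \eqref{cycle} would give $u_i(B)>\frac1n$. So some agent $i$ causes the rejection of infinitely many slots $t$. Each of these satisfies $u_i(B)+u_i(t)>\frac1n$, and $u_i(t)\to0$, so $u_i(B)=\frac1n$.

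The last agent values each of the $n-1$ assigned baskets at most $\frac1n$, and he takes what is left.\done

\section{Appendix 3}

Here we prove Lemmas~2 and~3, and then the main result.

\head{Lemma 2 (Restated):} Consider an arrangement, an agent $i$, and a portion $f$ that has positive value to every agent. Suppose that $u_i(f)$ is at least $n-1$ times the envy of $i$. Then we can distribute $f$ by a balanced split and reassign the baskets so that $i$ has no envy and no agent has more envy than before.

\head{Proof:} Number the baskets so that each agent $h$ holds basket $h$, and rescale his utility so that $u_h(f)=1$. Let $m_h\equiv\max_j u_h(x_j)$, and give the arc $h\to j$ the length $c(h,j)\equiv m_h-u_h(x_j)\ge0$. The envy of $i$ is $\varepsilon\equiv m_i-u_i(x_i)\le\frac{1}{n-1}$. Let $d(h)$ be the length of a shortest path from $h$ to $i$, so that $d(i)=0$, and define
\[
p_h\equiv\max\{\varepsilon-d(h),0\},\qquad y_h\equiv\frac1n+p_h-\frac1n\sum_jp_j .
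\]
Each $p_h$ lies in $[0,\varepsilon]$, so it differs from the mean of $p$ by at most $\frac{n-1}{n}\varepsilon\le\frac1n$. Thus $y$ is a balanced split. After $f$ is distributed by $y$, agent $h$ values basket $j$ at the \emph{score} $u_h(x_j)+p_j$, up to a constant that does not depend on $j$. From $d(h)\le c(h,j)+d(j)$ we get $p_j\le p_h+c(h,j)$, that is,
\begin{equation}\label{score}
u_h(x_j)+p_j\le m_h+p_h\qquad\text{for all $h$ and $j$.}
\end{equation}
So an agent $h$ who keeps his basket has envy at most $m_h-u_h(x_h)$, which is what he had before.

Let $j$ be a basket with the highest score for $i$. If $p_j=0$, then this score is at most $m_i=u_i(x_i)+p_i$, so $i$ has no envy and nobody needs to move. If $p_j>0$, take a shortest path $j=h_0,\dots,h_\ell=i$ with no repeated vertex. Along it, $d\le d(j)<\varepsilon$, so $p_{h_{a+1}}=p_{h_a}+c(h_a,h_{a+1})$ for each $a<\ell$. This is equality in \eqref{score}, so basket $h_{a+1}$ has the highest score for agent $h_a$. Give it to him, and give basket $j$ to agent $i$. The agents on the path now have no envy, and all others keep their baskets.\done

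\head{Lemma 3 (Restated):} Let $y^1,y^2,\dots$ be balanced splits and let $r^0\equiv0$. Obtain $r^t$ from $r^{t-1}+y^t$ by subtracting one from a largest coordinate. Then $-\frac{n-1}{n}\le r^t_j\le\frac{2(n-1)}{n}$ for all $t$ and $j$.

\head{Proof:} We use induction on $t$. The coordinates of $q\equiv r^{t-1}+y^t$ sum to one, so the chosen largest coordinate $q_{j^*}$ is at least $\frac1n$. No other coordinate falls, so the lower bound persists.

For the upper bound, we show that any $m\ge1$ coordinates of $r^t$ average at most $\frac{2(n-m)}{n}$; the case $m=1$ is the claim. This holds for $r^0$. Let $J$ be a set of $m$ coordinates. If $j^*\in J$, then the sum over $J$ gains at most one and loses one. If $j^*\notin J$, then $r^t=q$ on $J$, and the average of $q$ over $J$ is at most its average over $J\cup\{j^*\}$, which is at most $\frac{2(n-m-1)}{n}+\frac2n=\frac{2(n-m)}{n}$.\done

\head{Theorem 2 (Restated):} If $u_i\in\U_{3(n-1)^2}\cap\UM$ for all $i\in N$, then an envy-free allocation exists. In particular, \textsc{Round and Repair} is well defined and produces one.

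\head{Proof:} The initial baskets are identical, so there is no envy at the start. Suppose that the stages before $t$ have been carried out and have left no envy. Steps~1 and~2 show the same for stage $t$.

\head{Step 1:} The remainders are small.

By Lemma~1(i), slot $t$ is made up of its parts in $f_0$ and in the funds $f_{is}$ with $s<t$. Each of these portions, if nonzero, has already been distributed by a balanced split. The amounts of slot $t$ that the baskets received from them thus form a convex combination of balanced splits, which is a balanced split $y^t$. The only other contribution to slot $t$ is the previous remainder, so $x_j(t)=r^{t-1}_j+y^t_j$ at the start of the stage, where $r^0\equiv0$. The same was true at each earlier stage. Hence Lemma~3 applies, and any two coordinates of $r^t$ differ by at most $\frac{3(n-1)}{n}$.

\head{Step 2:} The funds cover the envy.

Rounding changes $u_i(x_j)$ by $-r^t_j\Delta_i(t)$. By Step~1 and Lemma~1(ii), it leaves agent $i$ with envy at most
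\[
\frac{3(n-1)}{n}\,\Delta_i(t)=\frac{u_i(f_{it})}{n-1}.
\]
Repairs never increase envy, so this bound still holds when his turn comes. If $f_{it}=0$, then he has no envy. Otherwise $f_{it}$ has positive value to everybody, because every slot does, and Lemma~2 removes his envy. The remaining repairs do not restore it, so the stage ends with no envy.

\head{Step 3:} Pass to the limit.

Each slot is won by exactly one basket, so $B_1,\dots,B_n$ partition $T$. No stage alters an earlier slot, so at the end of stage $t$, the portion $x_j$ agrees with the indicator of $B_j$ on $\{1,\dots,t\}$. At each later slot, it is a number in $[0,1]$ plus at most one remainder, and so it lies in $[-1,3]$. Therefore
\[
|u_i(x_j)-u_i(B_j)|\le3\,u_i({>}t)\longrightarrow0 .
\]
There are finitely many assignments, so some $\sigma$ is in force at the end of infinitely many stages. At each of them, $u_i(x_{\sigma(i)})\ge u_i(x_j)$ for all $i$ and $j$. In the limit, $u_i(B_{\sigma(i)})\ge u_i(B_j)$.\done

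\section{Appendix 4}

Here we compare our threshold with the conditional one of \cite{BM}. Nothing above depends on this appendix except Corollary~1. We first restate their notion of protocol.

\head{Definition 7:} The \emph{cake} is $(0,1]$, and each agent $i$ has a probability measure $\mu_i$ on it with a positive, piecewise constant density. A \emph{cellular cake protocol} is a deterministic rule that maintains a partition of the cake into \emph{cells}, initially just $(0,1]$. Given the responses so far, it does one of two things.
\begin{itemize}
\item It makes a \emph{query}, naming an agent $i$, a cell $(a,b]$, and a proportion $p\in[0,1]$. The response is the point $\tau\in[a,b]$ with $\mu_i((a,\tau])=p\,\mu_i((a,b])$, together with every agent's values for $(a,b]$ and $(a,\tau]$. If $a<\tau<b$, the cell is split at $\tau$.
\item It stops and announces a partition $(X_i)_{i\in N}$ of the cake into finite unions of intervals of the form $(a,b]$.
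\end{itemize}
The protocol is \emph{envy-free} if for every profile of measures, it stops with $\mu_i(X_i)\ge\mu_i(X_j)$ for all $i$ and $j$. Its \emph{cost} is the supremum over profiles of its number of queries.

\head{Corollary 1 (Restated):} Let $c\ge1$ be an integer, and suppose that some envy-free cellular cake protocol for $n$ agents has cost at most $c$. If $u_i\in\U_{2\cdot3^{c-1}-1}\cap\UM$ for all $i\in N$, then an envy-free allocation exists.

\head{Proof:} For $n=2$, the threshold is at least $1$ and Theorem~1 applies. For $n\ge3$, we have $2\cdot3^{n-1}-1\ge3(n-1)^2$: this reads $17\ge12$ at $n=3$, and with each further agent the left side at least triples while the right side does not. By Theorem~2, it suffices to show that $c\ge n$.

Suppose that $c\le n-1$, so that every run ends with at most $n$ cells. Changing the measures within the final cells, while keeping the value of each cell, changes no response and hence does not change the output. If some $X_i$ contained no whole cell, we could in this way move almost all of agent $i$'s value outside $X_i$, and he would be envious. So every run makes $n-1$ queries, ends with $n$ cells, and gives one cell to each agent.

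When all measures are uniform, these cells must have length $\frac1n$. Let the last query split $S$ into $S'$ and $S''$. Choose two agents other than the last cutter, and shift some of their value from $S''$ to $S'$. The earlier responses, the last query, and its cut point are unchanged, so the run ends with the same cells. Both agents now strictly prefer $S'$ to every other cell, and only one of them can have it, a contradiction.\done

\begin{thebibliography}{99}

\bibitem[Aragones(1995)]{Aragones}
Aragones, E. (1995). A derivation of the money Rawlsian solution. \emph{Social Choice and Welfare} 12, 267--276.

\bibitem[Aziz(2026)]{Aziz}
Aziz, H. (2026). A deterministic polynomial-query protocol for envy-free cake cutting. arXiv:2611.30002.

\bibitem[Bouveret and Lema\^itre(2016)]{BL}
Bouveret, S. and M. Lema\^itre (2016). Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems} 30, 259--290.

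\bibitem[Brandl and Mackenzie(2023)]{BM}
Brandl, F. and A. Mackenzie (2023). Patience ensures fairness. arXiv:2311.06092. Statements are numbered as in the 2026 revision.

\bibitem[Brustle et~al.(2020)]{Brustle}
Brustle, J., J. Dippel, V. V. Narayan, M. Suzuki, and A. Vetta (2020). One dollar each eliminates envy. \emph{Proceedings of the 21st ACM Conference on Economics and Computation}. arXiv:1912.02797.

\bibitem[Coppersmith et~al.(2005)]{Coppersmith}
Coppersmith, D., T. J. Nowicki, G. A. Paleologo, C. Tresser, and C. W. Wu (2005). The optimality of the on-line greedy algorithm in carpool and chairman assignment problems. IBM Research Report RC23721.

\bibitem[Dietz and Sleator(1987)]{DS}
Dietz, P. and D. Sleator (1987). Two algorithms for maintaining order in a list. \emph{Proceedings of the 19th ACM Symposium on Theory of Computing}, 365--372.

\bibitem[Floyd and Steinberg(1976)]{FS}
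Floyd, R. W. and L. Steinberg (1976). An adaptive algorithm for spatial greyscale. \emph{Proceedings of the Society for Information Display} 17, 75--77.

\bibitem[Halpern and Shah(2019)]{HS}
Halpern, D. and N. Shah (2019). Fair division with subsidy. \emph{Proceedings of the 12th International Symposium on Algorithmic Game Theory}, 374--389.

\bibitem[Klijn(2000)]{Klijn}
Klijn, F. (2000). An algorithm for envy-free allocations in an economy with indivisible objects and money. \emph{Social Choice and Welfare} 17, 201--215.

\bibitem[Kuhn(1955)]{Kuhn}
Kuhn, H. W. (1955). The Hungarian method for the assignment problem. \emph{Naval Research Logistics Quarterly} 2, 83--97.

\bibitem[Mackenzie and Komornik(2023)]{MK}
Mackenzie, A. and V. Komornik (2023). Fairly taking turns. \emph{Games and Economic Behavior} 142, 743--764.

\bibitem[Maskin(1987)]{Maskin}
Maskin, E. (1987). On the fair allocation of indivisible goods. In G. Feiwel (ed.), \emph{Arrow and the Foundations of the Theory of Economic Policy}, 341--349. Macmillan.

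\bibitem[Psomas(2026)]{Psomas}
Psomas, A. (2026). Cutting a cake for human consumption: An elementary $n$-agent cake cutting protocol. arXiv:2610.30370.

\bibitem[Tijdeman(1980)]{Tijdeman}
Tijdeman, R. (1980). The chairman assignment problem. \emph{Discrete Mathematics} 32, 323--330.

\end{thebibliography}

\end{document}
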